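\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\inte}{\operatorname{int}}

\title[Continuous flows and continuous vector fields]{Continuous flows and continuous vector fields: H\'ajek's conjugacy problem in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous flow on a surface is topologically conjugate, with time preserved, to the flow of a continuous, uniquely integrable vector field. No assumption is made on the surface or on the set of fixed points. We also show that the statement fails on every manifold of dimension at least three, even for flows with the same orbits as a smooth flow. This settles the conjugacy form of a problem of H\'ajek in all dimensions.
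\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding which continuous flows come, after a continuous change of coordinates, from an ordinary differential equation
\begin{equation}\label{ode}
\dot x(t)=V(x(t))\qquad (x(t)\in M,\ t\in\R).
\end{equation}
Here $M$ is a connected smooth manifold without boundary, and a \emph{flow} is a continuous action $(t,x)\mapsto\ph_t(x)$ of $\R$ on $M$. We call $\ph$ \emph{differential} if there is a continuous vector field $V$ such that, for every $x\in M$, the curve $t\mapsto\ph_t(x)$ is the only maximal solution of \eqref{ode} starting from $x$. Two flows $\ph,\ph'$ are \emph{conjugate} if $h\circ\ph_t=\ph'_t\circ h$ for some homeomorphism $h$ and all $t$. They are \emph{equivalent} if some homeomorphism maps the oriented orbits of one onto those of the other.

\subsection{H\'ajek's problem and earlier work}

H\'ajek \cite{Haj} asked whether every flow on a manifold is conjugate (isomorphic, in his terminology), or at least equivalent, to a differential one. In dimension one this is elementary. Chewning \cite{Che} gave a counterexample on $\R^4$. It is built on Bing's factorization of $\R^4$ as the product of a line and a non-manifold, and its local sections are not manifolds. That obstruction does not exist in dimensions two and three \cite{Haj65,CO}.

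On surfaces, the known results concern equivalence. After work of Neumann \cite{Neu}, Gutierrez \cite{Gut} proved that every flow on a compact surface is equivalent to a $C^1$ flow. Equivalence allows one to slow the flow down near its fixed points. Conjugacy does not: periods and transit times are prescribed, so the speed can be reduced only by making the orbits shorter. Near a fixed point an orbit segment of duration one has small diameter, but it may be very long. It may also wind in any manner around the fixed set, which can be an arbitrary closed set. To our knowledge the conjugacy problem was open in dimensions two and three.

\subsection{Presentation of the results}

Theorems \ref{surface} and \ref{counter}, together with Remark \ref{dimone}, give the following answer.

\begin{quote}
\emph{Every flow on $M$ is conjugate to a differential flow if and only if $\dim M\leq2$.}
\end{quote}

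On surfaces the regularity obtained is the best possible, since no modulus of continuity can be prescribed for $V$ (see the Appendix). In dimension $n\geq3$ our example is equivalent to a $C^\infty$ flow, so the obstruction lies in the time parameter alone. We do not consider the equivalence problem in dimension three.

The proof for surfaces has three ingredients. The first is a \emph{mollification along the orbits}. It turns a bound on the length covered in unit time into a pointwise bound on the speed. Averages along trajectories were used by Hart \cite{Har} to improve the generator of a $C^r$ flow and, in one-sided form, by Arlotti, Banasiak and Lods \cite[Section 3]{ABL} to gain a derivative along characteristic curves. For a merely continuous flow, averaging the position destroys injectivity, so we average the arclength.

The second and main ingredient is a \emph{drawing theorem} (Theorem \ref{draw}). If the diameters of the edges of an infinite graph in a surface tend to zero, then some homeomorphism of the whole surface makes their lengths tend to zero. Straight line drawings of infinite planar graphs are classical \cite{Tho77}, but here the set on which the graph accumulates has to be carried along homeomorphically. We use a back-and-forth subdivision, as in Thomassen's proof of the Schoenflies theorem \cite{Tho92}, and keep track of perimeters in the target.

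The third ingredient is a cross-section which, away from short periodic orbits, is met at most twice per unit of time. It cuts the non-fixed part of the surface into rectangles of orbits, and the drawing theorem is applied to their boundaries.

\subsection{Plan of the paper}

Section 2 contains the mollification argument, which is valid in any dimension. Section 3 proves the drawing theorem and does not involve flows. The two are combined in Section 4. Section 5 gives the counterexample.

\section{Mollification along the orbits}

\subsection{Null families}

Let $M^+$ be $M$ if $M$ is compact, and its one-point compactification otherwise. Diameters in $M$ refer to a fixed metric on $M^+$. A countable family of sets is \emph{null} if, for each $\eps>0$, only finitely many members have diameter larger than $\eps$. The length of a curve $\gamma$ in a Riemannian manifold is written $|\gamma|$.

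We use the Schoenflies theorem freely, together with the following \emph{gluing principle}. Let $(O_i)$ be a null family of disjoint, relatively compact open subsets of $M$, and let $k_i$ be a homeomorphism of $M$ equal to the identity outside $O_i$. Then the map equal to $k_i$ on each $O_i$, and to the identity elsewhere, is a homeomorphism. Indeed, this map and its inverse are uniform limits of finite compositions.

Given a flow $\ph$, we denote by $F$ its set of fixed points and put $U=M\setminus F$. The flow extends to $M^+$ and fixes $M^+\setminus U$. By uniform continuity, if $(A_i)$ is a null family of compact sets which is locally finite in $U$, then so is $(\ph_{[-T,T]}(A_i))$ for every $T>0$.

\subsection{From lengths to speeds}

\begin{propo}\label{moll}
Let $\ph$ be a flow on a Riemannian manifold $M$. Assume that:
\begin{enumerate}[(a)]
\item there is a continuous, uniquely integrable unit vector field $W$ on $U$ such that each orbit in $U$ is an increasing reparametrization of an integral curve of $W$;
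\item the length $\ell(x)$ of the path $t\in[0,1]\mapsto\ph_t(x)$ tends to $0$ as $x\in U$ tends to any point of $F$.
\end{enumerate}
Then $\ph$ is conjugate to a differential flow.
\end{propo}

\begin{proof}
Let $\psi$ be the local flow of $W$, which is continuous by uniqueness. For $x\in U$ write $\ph_t(x)=\psi_{A(x,t)}(x)$, where $A(x,t)$ is the signed length covered between times $0$ and $t$. Then $A(x,\cdot)$ is strictly increasing, $A(x,1)=\ell(x)$, and
\begin{equation}\label{cocycle}
A(x,t+r)=A(x,t)+A(\ph_t(x),r).
\end{equation}
Near a given point of $U$, choose a coordinate $u$ with $du(W)>0$. For small $t$, the number $A(x,t)$ is the only small solution $s$ of $u(\psi_s(x))=u(\ph_t(x))$, so it depends continuously on $(x,t)$. By \eqref{cocycle}, $A$ is continuous on $U\times\R$.

Define a continuous map $k:U\to U$ by
$$k(x)=\psi_{B(x)}(x),\qquad B(x)=\int_0^1A(x,r)\,dr .$$
From \eqref{cocycle} we get
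\begin{equation}\label{avg}
k(\ph_t(x))=\psi_{b(t)}(x),\qquad b(t)=\int_t^{t+1}A(x,r)\,dr,\qquad b'(t)=\ell(\ph_t(x))>0 .
\end{equation}
Since $A(x,t)<b(t)<A(x,t+1)$, the functions $b$ and $A(x,\cdot)$ have the same range. If $x$ has period $p$, then $b(t+p)=b(t)+A(x,p)$. Hence $k$ maps each orbit bijectively onto itself. As $k(x)\in\ph_{[0,1]}(x)$, the map $k$ extends by the identity to a continuous bijection of the compact space $M^+$. It is therefore a homeomorphism of $M$.

Put $V=(\ell\circ k^{-1})W$ on $U$ and $V=0$ on $F$. This field is continuous by (b), and \eqref{avg} shows that the trajectories of $k\ph_tk^{-1}$ solve \eqref{ode}. In $U$ solutions are unique, because $V$ is a positive continuous multiple of $W$. A solution which meets $U$ thus coincides with a trajectory and stays in $U$ for all time. Any other solution lies in $F$ and is constant.
\end{proof}

\begin{rem}\label{dimone}
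If $\dim M=1$, conditions (a) and (b) hold for every flow.
\end{rem}

\section{Drawing a graph with short edges}

In this section $M$ is a surface and $U$ is any open subset of $M$. A \emph{graph in $U$} is a family of arcs and loops, called edges, which is locally finite in $U$ and whose members meet only at their endpoints. We identify a graph with the union of its edges.

\begin{theo}\label{draw}
Let $G$ be a graph in $U$ whose edges form a null family. Let $(\Delta_k)$ be a null family of closed discs in $M$, possibly finite or empty, such that:
\begin{enumerate}[(D1)]
\item any two of the discs are nested or disjoint, and the circles $\partial\Delta_k$ are pairwise disjoint and form a locally finite family in $U$;
\item each $\partial\Delta_k$ has a neighbourhood $\partial\Delta_k\times(-1,1)$ which contains no vertex and meets $G$ in finitely many fibres, and each edge meets $\bigcup_k\partial\Delta_k$ at most twice.
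\end{enumerate}
Let $\eps_k>0$ be given. Then there are a smooth Riemannian surface $M'$ and a homeomorphism $h:M\to M'$ with the following properties.
\begin{enumerate}[(i)]
\item $M'$ is flat outside a locally finite family of closed discs which miss the closure of $h(G)$. The image of each edge is a finite union of geodesic segments.
\item For each compact $K\subset M$ and each $\eps>0$, only finitely many edges $e$ meeting $K$ satisfy $|h(e)|>\eps$.
\item $|h(e)|\leq\eps_k$ for every edge $e\subset\Delta_k$.
\end{enumerate}
\end{theo}

We first construct arcs which cross no edge. We then treat a graph in a disc, and finally the general case.

\subsection{Free arcs}

For an arc $e$, let $e^\circ$ be $e$ without its endpoints. A \emph{cross-cut} of a closed disc $D$ is an arc $e$ with endpoints on $\partial D$ and with $e^\circ\subset\inte D$.

\begin{defi}
A \emph{null graph} in a surface or in a closed disc is a null family of arcs, called edges, such that each $e^\circ$ misses the boundary and the closure of the union of the other edges. An arc is \emph{free} if it meets no $e^\circ$. In a disc, a \emph{chord} is an edge which is a cross-cut.
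\end{defi}

A free arc may pass through endpoints of edges. For an edge $e$, consider the set of points strictly closer to $e$ than to the union of the boundary and the other edges. These sets are open and pairwise disjoint, and the one attached to $e$ contains $e^\circ$. We may therefore choose a closed disc $L_e$, having $e$ as a cross-cut, which lies in this set except for the two endpoints of $e$. We call $L_e$ a \emph{lens}. It can be taken in any neighbourhood of $e$, and we always choose a null family of lenses. An arc which misses every $\inte L_e$ is free.

\begin{lemma}\label{reroute}
Let $\gamma$ be an arc whose endpoints lie in no $\inte L_e$. For each edge choose a point $o_e\in L_e\setminus\gamma$. Then the endpoints of $\gamma$ are joined by a free arc contained in
$$\Big(\gamma\setminus\bigcup_e\inte L_e\Big)\ \cup\bigcup_{L_e\cap\gamma\neq\varnothing}\big(\partial L_e\setminus\{o_e\}\big).$$
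\end{lemma}

\begin{proof}
Whether $o_e$ is an interior or a boundary point, there is a retraction of $L_e\setminus\{o_e\}$ onto $\partial L_e\setminus\{o_e\}$. Let $r$ be equal to these retractions on the lenses and to the identity elsewhere. Since the lenses form a null family, $r$ is a uniform limit of continuous maps on the complement of the points $o_e$. Thus $r\circ\gamma$ is a path, and its image contains the required arc.
\end{proof}

\begin{lemma}\label{cuts}
Consider a null graph in a closed disc $D$.
\begin{enumerate}[(a)]
\item Every endpoint $p\in\inte D$ of an edge lies on a free cross-cut.
\item Divide $\partial D$ into four consecutive closed arcs $I,B_1,J,B_2$. Let $B_i^*$ be the union of $B_i$ and the chords meeting $B_i$. If $B_1^*\cap B_2^*=\varnothing$, then some free cross-cut joins $I$ to $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) View $D$ as a round disc in $S^2$ and put $P=S^2\setminus\bigcup_e\inte L_e$. The preceding proof, with interior points $o_e$, shows that the compact set $P$ is a retract of the complement of a countable set. So $P$ is a locally connected continuum.

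Given $w\in P$, join two points of $P\setminus\{w\}$ by an arc in $S^2\setminus\{w\}$, and apply Lemma \ref{reroute} with $o_e=w$ whenever $w\in L_e$. This shows that $P$ has no cut point. In a locally connected continuum without cut points, any two points lie on a simple closed curve; this is the cyclic connectedness theorem \cite[Chapter IV, \S9]{Why}. Take such a curve through $p$ and a point outside $D$. It contains a cross-cut through $p$, and this cross-cut is free.

(b) Let $K_i$ be the union of $B_i$ and the lenses of the chords meeting $B_i$. These are disjoint continua, so some arc $\gamma$ in $D\setminus(K_1\cup K_2)$ joins $I$ to $J$. A lens which meets $\gamma$ contains at most one point of $B_1\cup B_2$. If there is such a point, take it as $o_e$. Lemma \ref{reroute} then gives a free arc from $I$ to $J$ which misses $B_1\cup B_2$. One of its subarcs is the required cross-cut.
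\end{proof}

\subsection{The case of a disc}

A \emph{polygon} is a closed disc $Q\subset\R^2$ with polygonal boundary. Let $d_Q$ be its inner distance. Distinct points $a,b\in\partial Q$ are joined by polygonal cross-cuts of length arbitrarily close to $d_Q(a,b)$.

\begin{lemma}\label{bisect}
There are points $a,b$ which divide $\partial Q$ into two arcs of equal length and satisfy $d_Q(a,b)\leq|\partial Q|/\sqrt8$.
\end{lemma}

\begin{proof}
A polygon is obtained by attaching triangles one at a time along single sides, so $(Q,d_Q)$ is a CAT(0) space \cite[Chapter II.11]{BH}. Let $a_1,\dots,a_4$ divide $\partial Q$ into four equal arcs. Put $d_{ij}=d_Q(a_i,a_j)$, and let $m$ be the midpoint of $a_1$ and $a_3$. For $i=2,4$, the CAT(0) inequality gives $2d_Q(a_i,m)^2\leq d_{1i}^2+d_{3i}^2-d_{13}^2/2$. Also $d_{24}^2\leq2d_Q(a_2,m)^2+2d_Q(a_4,m)^2$. Hence $d_{13}^2+d_{24}^2\leq4(|\partial Q|/4)^2$, and one of the two opposite pairs is as required.
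\end{proof}

\begin{propo}\label{disc}
Consider a null graph in a closed disc $D$, a polygon $Q$, and a homeomorphism $g:\partial D\to\partial Q$. Then $g$ extends to a homeomorphism $h:D\to Q$ such that every $h(e)$ is polygonal, $|h(e)|\leq|\partial Q|$, and for each $\eps>0$ only finitely many edges satisfy $|h(e)|>\eps$.
\end{propo}

\begin{proof}
Call a triple $(D,Q,g)$ as in the statement a \emph{$\delta$-cell} if $|\partial Q|<\delta$. Let $\gamma$ be a free cross-cut or a chord of $D$, with endpoints $a,b$. To \emph{cut} the cell along $\gamma$, we map $\gamma$ homeomorphically onto a polygonal cross-cut of $Q$ from $g(a)$ to $g(b)$ whose length is close to $d_Q(g(a),g(b))$. This produces two cells, and each edge other than $\gamma$ lies in one of them.

The distance $d_Q(g(a),g(b))$ is at most the length of either boundary arc between $g(a)$ and $g(b)$. We can thus arrange, and always do, that
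\begin{equation}\label{keep}
\text{both parts are $\delta$-cells, and the image of $\gamma$ has length less than $\delta/2$.}
\end{equation}

\emph{Step 1. Finitely many cuts divide a $\delta$-cell into $0.9\,\delta$-cells.}

Measure arcs of $\partial D$ by the length of their images, and put $\eta=\delta/200$. Call a chord \emph{short} if its endpoints are joined by a boundary arc of length at most $\eta$, and \emph{long} otherwise. There are finitely many long chords, because the edges form a null family. Cut along all of them.

No new chord appears, since the interior of a chord contains no endpoint of another edge. No long chord enters the region between a short chord and its short boundary arc. So in each resulting cell all chords are short.

Consider a resulting cell of perimeter $L\geq0.9\,\delta$. Let $I,J$ be the boundary arcs of length $4\eta$ centred at the two points given by Lemma \ref{bisect}. As all chords are short, Lemma \ref{cuts}(b) provides a free cross-cut from $I$ to $J$. Cut along it. Up to an arbitrarily small error, both new perimeters are at most
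$$\Big(\frac L2+4\eta\Big)+\Big(\frac L{\sqrt8}+4\eta\Big)<0.894\,\delta .$$

\emph{Step 2. Finitely many cuts divide a $\delta$-cell into $\delta$-cells whose source discs are as small as we wish.}

Identify $D$ with the unit square, with coordinates $(x,y)$, and fix $\eta>0$. By Lemma \ref{cuts}(a), at most two cuts turn a given edge into a chord of a cell. We can therefore cut along each of the finitely many edges of diameter at least $\eta$. Give the remaining edges lenses in $D$ of diameter less than $\eta$.

Fix $c\in(0,1)$. Lemma \ref{reroute}, applied to the segment $x=c$, gives an arc $\beta\subset\{|x-c|<\eta\}$ from the bottom to the top of $D$ which is free for the remaining edges. Let $D'$ be one of the present cells, and put
$$A_-=\partial D'\cap\{x\leq c-2\eta\},\qquad A_+=\partial D'\cap\{x\geq c+2\eta\}.$$
The closures of the components of $\beta\cap\inte D'$ form a null family of free cross-cuts of $D'$. For all but finitely many of them, the endpoints are joined by an arc of $\partial D'$ of diameter less than $\eta$. Such an arc misses $A_-\cup A_+$. Cut along the finitely many others.

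We claim that no resulting cell meets both $\{x\leq c-2\eta\}$ and $\{x\geq c+2\eta\}$. Otherwise its boundary meets both sets, and so contains points $a_-\in A_-$ and $a_+\in A_+$. The closed set $\beta\cap D'$ separates $a_-$ from $a_+$ in $D'$. Since a disc is unicoherent, one component of this set already separates them. That component meets both arcs of $\partial D'\setminus\{a_-,a_+\}$, so it contains a cross-cut joining these arcs. This cross-cut separates $a_-$ from $a_+$, so it is one of those along which we have cut. Then $a_-$ and $a_+$ do not lie in a common cell, a contradiction.

We do this in every cell, successively for $c=\eta,2\eta,\dots$, and then for horizontal lines. In the end all cells have width and height at most $5\eta$.

\emph{Step 3. Passage to the limit.}

Put $\delta_n=2(0.9)^n|\partial Q|$. Alternating Steps 1 and 2 gives nested finite subdivisions, the $n$-th of which consists of $\delta_n$-cells with source diameter less than $1/n$. Extending the boundary maps over these cells gives a homeomorphism $h_n:D\to Q$. The cells shrink on both sides, so $h_n$ and $h_n^{-1}$ converge uniformly. The limit $h$ is a homeomorphism which agrees with the chosen maps on $\partial D$ and on all cuts.

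An edge along which we have not yet cut lies in a single cell. Hence we eventually cut along every edge. Each stage uses finitely many cuts, and by \eqref{keep} an edge used after the $n$-th stage satisfies $|h(e)|<\delta_n/2$.
\end{proof}

\subsection{Proof of Theorem \ref{draw}}

Each $\Delta_k$ lies in only finitely many of the other discs. If $\Delta$ is $M$ or one of the discs, its \emph{children} are the maximal discs $\Delta_k$ properly contained in it. Let $G_\Delta$ be obtained from $G\cap\Delta$ by replacing the part inside each child $\Delta'$ with a \emph{star}: an interior point of $\Delta'$, joined to the points of $G\cap\partial\Delta'$ by arcs which are otherwise disjoint.

We count the points of $G\cap\partial\Delta_k$ as vertices and divide loops in two. By (D1), each $G_\Delta$ is then a null graph. By (D2), an edge of $G$ accounts for at most five edges of the graphs $G_\Delta$, namely three pieces of itself and two arcs of stars.

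\emph{Step 1. Drawing $G_M$.}
The closure of $G_M$ is nowhere dense, so $M$ has a locally finite triangulation whose vertices avoid it. Enclose each side $\sigma$ of the triangulation, as a cross-cut, in a closed disc $R_\sigma$. Choose these discs to form a locally finite family and to meet only at vertices.

The set $\sigma\cap\overline{G_M}$ is compact in $\inte R_\sigma$. After subdividing finitely many edges meeting $\sigma$, for each $\sigma$, we can therefore choose the lenses so that those meeting $\sigma$ lie in $\inte R_\sigma$. Each edge is divided into finitely many pieces, and only finitely many edges meeting a given compact set are divided at all. By Lemma \ref{reroute}, $\sigma$ can be replaced by a free cross-cut of $R_\sigma$ with the same endpoints. The new arcs are again the sides of a triangulation.

Let $M'$ be glued from unit equilateral triangles according to this triangulation, and fix a corresponding homeomorphism between the two $1$-skeletons. Proposition \ref{disc}, applied in each triangle, gives a homeomorphism $h_M:M\to M'$. It makes the edges of $G_M$ polygonal, and (ii) holds for them.

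\emph{Step 2. Entering the discs.}
Let $\Delta_k$ be a child of $M$. Around the image of the centre of its star, take a small flat square $Q_k\subset h_M(\inte\Delta_k)$ which meets $h_M(G_M)$ only in radial segments. We require that
\begin{equation}\label{perim}
|\partial Q_k|\leq2^{-k},\qquad |\partial Q_k|\leq\eps_j/5\quad\text{whenever }\Delta_k\subset\Delta_j .
\end{equation}
There is a homeomorphism supported in the union of $\Delta_k$ and a thin outer collar which preserves the set $G_M$ and maps $\Delta_k$ onto $h_M^{-1}(Q_k)$; it is constructed sector by sector. By the gluing principle we may compose $h_M$ with all these maps at once. Then $h_M(\Delta_k)=Q_k$ for every child. The new image of a piece of an edge outside the children lies in the old image of that piece and of the adjacent arcs of stars.

Now redefine the map on each child $\Delta_k$ by applying Proposition \ref{disc} to $G_{\Delta_k}$, with the given boundary map onto $\partial Q_k$. Treat the children of $\Delta_k$ in the same way, and continue. Each generation gives a homeomorphism, by the gluing principle. Once $Q_k$ is chosen, all later maps send $\Delta_k$ onto $Q_k$. Both the discs and the squares shrink, so the maps and their inverses converge, and the limit $h$ is a homeomorphism.

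\emph{Step 3. Conclusion.}
An edge $e$ of $G$ meets only finitely many discs, and $h(e)$ lies in the union of at most five of the polygonal arcs drawn above. An arc drawn in $Q_k$ has length at most $|\partial Q_k|$. So (iii) follows from \eqref{perim}. Property (ii) follows from Step 1, from the first inequality in \eqref{perim}, and from the last assertion of Proposition \ref{disc} for each fixed $k$. Finally, the vertices of $M'$ miss the closure of $h(G)$. We smooth the cone metric in small discs around them, which gives (i). \qed

\section{Flows on surfaces}

\begin{theo}\label{surface}
Every flow on a surface is conjugate to a differential flow.
\end{theo}

Fix a flow $\ph$ on a surface $M$, with $F$ and $U$ as in Section 2. Let $\Pi$ be the set of periodic points in $U$ of period at most $2$. It is closed in $U$.

\subsection{A sparse cross-section}

A \emph{transversal} is a compact arc $S$, lying in the interior of an arc $S'$, such that $(y,t)\mapsto\ph_t(y)$ embeds $S'\times[-\eps,\eps]$ in $U$ for some $\eps>0$. Every point of $U$ is an interior point of a transversal \cite{Whi,Haj65}. Subarcs of transversals, and their images under $\ph_t$, are transversals. An orbit meets a transversal in a countable set.

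\begin{lemma}\label{section}
Let $\mathcal O$ be an open cover of $U$. There is a null family of disjoint transversals $\Sigma_1,\Sigma_2,\dots$, locally finite in $U$ and each contained in a member of $\mathcal O$, such that:
\begin{enumerate}[(a)]
\item no two endpoints of these arcs lie on the same orbit;
\item for each $x\in U$ there is $t\in(0,6)$ with $\ph_t(x)\in\bigcup_v\Sigma_v^\circ$;
\item calling $\Sigma_v$ \emph{ordinary} if it misses $\Pi$, an orbit meets the ordinary arcs at most twice during any time interval of length $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from a locally finite family of transversals $T_m$ with $U=\bigcup_m\ph_{(-1/2,1/2)}(T_m^\circ)$. We replace the $T_m$, one after another, by finitely many disjoint small arcs.

For $y\in T_m$, choose a small time $t_y$ such that $\ph_{t_y}(y)$ lies on none of the arcs already constructed. Choose a short arc around $y$, in the prolongation of $T_m$, whose image $S$ under $\ph_{t_y}$ misses those arcs, lies in a member of $\mathcal O$, and has diameter less than $1/m$. If $y\notin\Pi$, take it so short that
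\begin{equation}\label{noreturn}
\ph_t(S)\cap S=\varnothing\qquad(0<t\leq2).
\end{equation}
The interiors of finitely many of these short arcs cover $T_m$. Perturb their times to be distinct, so that their images are disjoint, and perturb their endpoints onto distinct unused orbits.

We obtain a locally finite null family of disjoint transversals $S_n$, and compact sets $K_n\subset S_n^\circ$ with $U=\bigcup_n\ph_{(-1,1)}(K_n)$. Each $S_n$ meets $\Pi$ or satisfies \eqref{noreturn}. We keep those which meet $\Pi$, and thin out the others in the order of their indices.

Suppose that $S_n$ misses $\Pi$. Let $Y$ be the union of the ordinary arcs chosen before step $n$, and $Y^\circ$ the union of their interiors. Put
$$C=K_n\setminus\ph_{(-2,2)}(Y^\circ).$$
For $|t|\leq1$, the orbit of a point of $C$ can meet $Y$ only at endpoints. These lie on distinct orbits and outside $\Pi$, so there is at most one such time $t$. The set of points whose orbit meets $Y$ at most once for $|t|\leq1$ is open, because successive hitting times of the compact set $Y$ are separated by a fixed gap. Inside this open set, choose finitely many disjoint subarcs of $S_n$ whose interiors cover $C$ and whose endpoints lie on distinct unused orbits. These are the ordinary arcs of step $n$.

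Property (a) is clear. Every point of $U$ reaches the interior of a chosen arc at some time in $(-3,3)$, and applying this to $\ph_3(x)$ gives (b). Suppose that an orbit meets ordinary arcs three times in a unit time interval. Consider the hit belonging to the latest step $n$. By \eqref{noreturn}, the other two hits lie on the set $Y$ of that step. This contradicts the construction and proves (c).
\end{proof}

Put $\Sigma=\bigcup_v\Sigma_v$. From each endpoint $z$ of an arc $\Sigma_v$, follow the orbit forwards and backwards until it first returns to $\Sigma$. We call these two segments \emph{separatrices}. By (a) and (b), they end at interior points of arcs, after a time less than $6$. Let $\Gamma$ be the union of $\Sigma$ and all separatrices.

Remove from $\Sigma_v^\circ$ the finitely many points whose next hit with $\Sigma$ is an endpoint. Let $J$ be one of the remaining open intervals. The first return time $\tau$ is continuous on $J$. It extends continuously to $\overline J$, the limiting orbit segment at each end of $J$ being one separatrix or two consecutive ones. The set
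$$R=\{\ph_t(y):y\in\overline J,\ 0\leq t\leq\tau(y)\}$$
is called a \emph{tile}. It has an \emph{entrance} $\overline J$, an \emph{exit} in $\Sigma$, and two \emph{sides}, each made of one or two separatrices.

The parametrization of a tile is locally injective, and it maps the open rectangle homeomorphically onto a component of $U\setminus\Gamma$. Parts of the boundary may be identified in $M$, so we regard a tile as an immersed rectangle. The tiles cover $U$ and form a null family which is locally finite in $U$. An orbit segment running from a point of $\Sigma_v$ to the next hit with $\Sigma$ lies in a tile with entrance in $\Sigma_v$.

\subsection{Short periodic orbits}

Near $\Pi$ there is no bound on the number of hits per unit time. We enclose this region in discs, which will be drawn very small.

\begin{lemma}\label{periodic}
The cross-section can be chosen together with a null family of closed discs $(\Delta_k)$, a set $E$ of indices, and a finite-to-one map $v\in E\mapsto k(v)$, such that:
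\begin{enumerate}[(a)]
\item the discs satisfy (D1), their boundaries miss $\Sigma$, and each separatrix meets $\bigcup_k\partial\Delta_k$ at most twice, transversally as in (D2);
\item each point of $F$ has a neighbourhood in which every non-ordinary arc $\Sigma_v$ that is met has $v\in E$;
\item if $v\in E$, every tile with entrance in $\Sigma_v$ lies in $\Delta_{k(v)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a locally finite family of closed discs $B_i$ whose interiors cover $M$. Enlarge them slightly to open discs $B_i'$, and arrange that no two $B_i'$ cover $M$. Let $\Pi_0$ be the union of the orbits in $\Pi$ which lie in some $B_i$. Near any point of $F$ we have $\Pi=\Pi_0$. Let $E$ be the set of $v$ such that $\Sigma_v$ meets $\Pi_0$. Then (b) holds for any cross-section given by Lemma \ref{section}.

Write $\Pi_0=\bigcup_jP_j$, where the $P_j$ are compact invariant sets, locally finite in $U$, each contained in some $B_i$. An orbit $c\subset P_j$ bounds an invariant closed disc $D_c\subset B_i$. We claim that finitely many of these discs cover $P_j$.

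Let $x\in P_j$ have orbit $c$. If $D_c$ does not contain a neighbourhood of $x$ in $P_j$, there are orbits $c'\subset P_j$ outside $D_c$ and arbitrarily close to $c$. Such an orbit lies in a thin annulus around $c$ without fixed points. It cannot bound a disc in this annulus, because an invariant disc contains a fixed point. Hence $x\in\inte D_{c'}$. In either case one disc covers a neighbourhood of $x$ in $P_j$, and the claim follows by compactness.

List the orbits selected for all the $P_j$ as $c_k$, without repetition, with discs $D_k$. They form a locally finite family in $U$, and $(D_k)$ is null. Choose disjoint thin open annuli $A_k$ around the $c_k$, locally finite in $U$, so that the open discs $D_k\cup A_k$ form a null family and each lies in some $B_i'$. Choose compact neighbourhoods $A_k'\subset A_k$ of $c_k$. Apply Lemma \ref{section} with a cover so fine that each member $O$ meeting $c_k$ satisfies $\ph_{[0,6]}(O)\subset A_k'$, and each member meeting $A_k'$ lies in $A_k$.

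Let $\mathcal R_k$ be the finite set of tiles whose entrance lies in an arc $\Sigma_v$ meeting $c_k$. These tiles cover $c_k$. Let $Z_k$ be the union of their boundaries and of all arcs $\Sigma_w$ which meet them. This is a finite connected subgraph of $\Gamma$ contained in $A_k$. Let $\Delta_k\subset D_k\cup A_k$ be the disc bounded by the outer boundary curve of a thin regular neighbourhood of $Z_k$ in $A_k$.

The curves $\partial\Delta_k$ are disjoint and no two of the discs cover $M$, so (D1) holds. The curve $\partial\Delta_k$ misses $\Sigma$. It crosses a separatrix only near an endpoint lying in $Z_k$, and at most once there. Since the $Z_k$ are disjoint, (a) follows.

The disc $\Delta_k$ contains the tiles of $\mathcal R_k$, hence $c_k$, hence $D_k$. Suppose that $\Sigma_v$ meets $D_k$. Then $\Sigma_v$ meets $c_k$ or lies in the invariant set $D_k$. In both cases the tiles with entrance in $\Sigma_v$ lie in $\Delta_k$.

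For $v\in E$, choose $j$ such that $\Sigma_v$ meets $P_j$. Then choose an orbit $c_{k(v)}$, among those selected for $P_j$, whose disc meets $\Sigma_v$. This gives (c). Each $c_k$ lies in finitely many $P_j$, and each $P_j$ meets finitely many arcs, so $v\mapsto k(v)$ is finite-to-one.
\end{proof}

\subsection{Proof of Theorem \ref{surface}}

We conjugate $\ph$ to a flow satisfying the assumptions of Proposition \ref{moll}.

\emph{Step 1. Drawing the separatrices.}
Choose disjoint closed discs $N_v\subset U$ with $\Sigma_v\subset\inte N_v$. Take them to miss the curves $\partial\Delta_k$ and to form a null family, locally finite in $U$. Let $q:M\to M$ be a continuous surjection which is the identity outside these discs, collapses each $\Sigma_v$ to a point, and identifies no other points. Then $G=q(\Gamma)$ is a graph in $U$ whose edges are the images of the separatrices. Together with $(\Delta_k)$, it satisfies the hypotheses of Theorem \ref{draw}.

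By compactness and local finiteness, there is an integer $m_v$ such that every orbit segment of duration $1$ which meets $\Sigma_v$ has at most $m_v$ hits with $\Sigma$. Since $k(\cdot)$ is finite-to-one, we can choose $\eps_k>0$ with
\begin{equation}\label{epsk}
\eps_{k(v)}\leq\frac1{v\,m_v}\qquad(v\in E).
\end{equation}
Let $h_0:M\to M'$ be given by Theorem \ref{draw}. For a tile $R$, let $\lambda(R)$ be the largest of the lengths $|h_0(q(s))|$, where $s$ is a separatrix in a side of $R$.

\emph{Step 2. Restoring the cross-section.}
A small flat round disc around the point $h_0(q(\Sigma_v))$ meets $h_0(G)$ in radii. Its preimage under $h_0\circ q$ is a disc which meets $\Gamma$ in $\Sigma_v$ and in the ends of the separatrices attached to $\Sigma_v$. Replace the radii by a smooth copy of this configuration. The copy consists of a straight segment and of smooth arcs which are straight and perpendicular to it near the segment, and radial near the boundary circle.

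Redefine $h_0\circ q$ on the preimage disc as a homeomorphism which has the same boundary values and carries one configuration onto the other. For a fixed $v$ the picture can be rescaled, so the lengths involved are as small as we like. Finally, round the corners of the edges inside small disjoint flat discs.

By the gluing principle, we obtain a homeomorphism $h_1:M\to M'$. It maps each $\Sigma_v$ onto a geodesic segment. It maps each separatrix onto a smooth curve which, near its ends, is geodesic and perpendicular to $h_1(\Sigma)$. Each $\Sigma_v$ meets finitely many tiles, so we can ensure that for every tile $R$
\begin{equation}\label{sides}
|h_1(\text{entrance of }R)|\leq\lambda(R),\qquad |h_1(\text{side of }R)|\leq4\lambda(R).
\end{equation}
By Theorem \ref{draw}(i), all but finitely many of the tiles meeting a given compact set have flat image.

\emph{Step 3. Filling the tiles.}
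Through $h_1$, each tile $R$ becomes a Riemannian disc with four right-angled corners. Parametrize it conformally by a rectangle $[0,a]\times[0,1]$, with entrance $x=0$ and exit $x=a$. The parametrization is a smooth diffeomorphism up to the boundary, by the Kellogg--Warschawski theorem \cite[Chapter 3]{Pom} along the sides and by reflection at the corners. Write the metric as $\rho^2(dx^2+dy^2)$.

Suppose that the tile is flat. Then $\log\rho$ is harmonic, so $\rho$ is subharmonic. Also $\partial_x\rho=0$ for $x=0$ and $x=a$, since the entrance and the exit are geodesic. The length $\Lambda(y)=\int_0^a\rho(x,y)\,dx$ of a horizontal line therefore satisfies
$$\Lambda''(y)=\int_0^a(\partial_x^2+\partial_y^2)\rho\,dx\geq0 .$$
By \eqref{sides}, it follows that $\Lambda\leq4\lambda(R)$ on $[0,1]$.

In any tile, the orbit entering at $(0,y)$ leaves at $(a,\theta(y))$, where $\theta$ is an increasing homeomorphism of $[0,1]$. Fix a small $b\in(0,a)$ and a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,b/2]$, $0<\chi<1$ on $(b/2,b)$, and $\chi=1$ on $[b,a]$. The graphs
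\begin{equation}\label{leaf}
x\longmapsto Y(x,y)=(1-\chi(x))\,y+\chi(x)\,\theta(y)\qquad(0\leq y\leq1)
\end{equation}
foliate the rectangle. We call them \emph{leaves}. Each is monotone in $x$. So for small $b$ its part over $[0,b]$ is at most twice as long as the entrance, uniformly in $y$. Consequently,
\begin{equation}\label{leaflength}
\text{every leaf of a flat tile $R$ has length at most }6\lambda(R).
\end{equation}

The orbit segments and the leaves are two product foliations of the rectangle. They contain the same two sides and pair the entrance and exit points in the same way. Hence some homeomorphism of the rectangle, equal to the identity on the boundary, carries the first onto the second. Gluing these homeomorphisms, we obtain a homeomorphism $h:M\to M'$ which maps the orbit segments in each tile onto its leaves. Put $\ph'_t=h\ph_th^{-1}$.

\emph{Step 4. The direction field.}
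In each closed tile, let $W$ be the forward unit tangent to the leaves. It is continuous there, because $(x,y)\mapsto(x,Y(x,y))$ is a homeomorphism and the slope $\chi'(x)(\theta(y)-y)$ is continuous. It is tangent to the sides and normal to the entrance and the exit. These fields therefore fit together to a continuous unit field $W$ on $h(U)$, and the orbits of $\ph'$ are reparametrized integral curves of $W$.

To prove unique integrability, note that
$$|Y(x,y)-Y(x,y')|\geq\min\{\chi(x),1-\chi(x)\}\,\big(|y-y'|+|\theta(y)-\theta(y')|\big).$$
Thus the slope is locally Lipschitz in $Y$ for $b/2<x<b$, and it vanishes for all other $x$. An integral curve in an open tile is a graph over $x$. It follows a leaf over each of the three open intervals determined by $b/2$ and $b$, and by continuity these are the same leaf. So it follows that leaf as far as the entrance and the exit.

An integral curve which meets neither $h(\Sigma)$ nor an open tile runs along a separatrix. Finally, an integral curve meets $h(\Sigma)$ transversally, hence at isolated times. Every integral curve therefore follows an orbit of $\ph'$, and condition (a) of Proposition \ref{moll} holds.

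\emph{Step 5. Lengths near the fixed set.}
Let $x\in U$ tend to a point $p\in F$. The segment $\ph_{[0,1]}(x)$ tends to $p$. The tiles and arcs which it meets eventually avoid any given finite family, and they also tend to $p$. In particular, these tiles are eventually flat. By Theorem \ref{draw}(ii), the largest value $\lambda^*(x)$ of $\lambda(R)$ among them tends to $0$. The smallest index $v^*(x)$ of an arc met by the segment tends to infinity (we put $v^*(x)=\infty$ if there is none).

Cut the segment at its hits with $\Sigma$. Each piece is mapped by $h$ into a single leaf. By Lemma \ref{section}(c), all but at most three pieces start on non-ordinary arcs. For $x$ close to $p$, such an arc $\Sigma_v$ has $v\in E$. By Lemma \ref{periodic}(c), Theorem \ref{draw}(iii), \eqref{epsk} and \eqref{leaflength}, a piece starting on it has an image of length at most $6/(v\,m_v)$. For each such $v$, the total number of hits is at most $m_v$. Hence the length function of $\ph'$ satisfies
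$$\ell(h(x))\leq18\,\lambda^*(x)+\frac6{v^*(x)}\longrightarrow0 .$$

By Proposition \ref{moll}, $\ph'$ is conjugate to a differential flow on $M'$. Homeomorphic smooth surfaces are diffeomorphic \cite{Mun}, so this flow can be carried back to a differential flow on $M$. \qed

\section{Dimension three and higher}

In dimension three, short periodic orbits can be linked, and linked curves of small length must be close to one another. Chains of this kind go back to Antoine's necklace. Freedman and Skora \cite{FS} used linking to obstruct the regularization of discrete group actions.

\begin{theo}\label{counter}
On every manifold of dimension $n\geq3$ there is a compactly supported flow which has the same oriented orbits as a $C^\infty$ flow and is not conjugate to a differential flow on any smooth manifold.
\end{theo}

\begin{proof}
For $j\geq1$ put $m_j=10\cdot2^j$. For $0\leq i\leq m_j$, let $C_{j,i}\subset\R^3$ be the circle with centre $(i/m_j,0,2^{-j})$ and radius $2/(3m_j)$, parallel to the $(x_1,x_2)$-plane for even $i$ and to the $(x_1,x_3)$-plane for odd $i$. These circles are disjoint, and $C_{j,i}$ is linked with $C_{j,i+1}$.

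Enclose the circles in a null family of disjoint thin solid tori. Let $X_{j,i}$ be a smooth field, supported in the corresponding torus, for which $C_{j,i}$ is an orbit of period $m_j^{-2}$. The flows of these fields fit together to a flow $\ph^0$ on $\R^3$. It is continuous, being the uniform limit of the flows obtained from finitely many tori.

On $\R^3\times\R^{n-3}$ put
$$\ph_t(x,w)=\big(\ph^0_{\kappa(w)t}(x),w\big),$$
where $\kappa\geq0$ is smooth, compactly supported, and equal to $1$ for $|w|\leq1$. This flow has compact support, so it can be placed in a chart of any $n$-manifold. If $a_j>0$ decreases fast enough, the field $\kappa\sum_{j,i}a_jX_{j,i}$ is $C^\infty$ and has the same oriented orbits.

Suppose that $h$ conjugates $\ph$ to a differential flow. Choose a neighbourhood $O\subset\{x_1<1/2,\ |w|<1\}$ of $0$ such that $h(O)$ lies in a chart in which the vector field is bounded by some $K$. In this chart, choose $r>0$ with $B(h(0),2r)\subset h(O)$. Take $j$ so large that $K/m_j<r/2$ and that a point $p_0\in C_{j,0}\times\{0\}$ satisfies $|h(p_0)-h(0)|<r/2$. We construct points
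$$p_i\in O\cap(C_{j,i}\times\R^{n-3})\quad(0\leq i\leq m_j),\qquad |h(p_{i+1})-h(p_i)|\leq Km_j^{-2}.$$

Suppose that $p_0,\dots,p_i$ have been found, with $i<m_j$. Then $h(p_i)\in B(h(0),r)$. The orbit of $p_i$ is a circle $C_{j,i}\times\{w\}$ of period $m_j^{-2}$. Its image therefore lies in the closed ball $B\subset h(O)$ with centre $h(p_i)$ and radius $Km_j^{-2}$. So this circle is contractible in $h^{-1}(B)$. It is not contractible in the complement of $C_{j,i+1}\times\R^{n-3}$ in $\R^n$. Hence $h^{-1}(B)$ meets $C_{j,i+1}\times\R^{n-3}$, and we take $p_{i+1}$ in the intersection.

The last point $p_{m_j}$ lies in $O$, but its first coordinate exceeds $1/2$. This is a contradiction.
\end{proof}

\begin{rem}
The proof uses only a local bound on the speed. The flow $\ph$ is therefore not conjugate to any flow whose trajectories are locally uniformly Lipschitz in time.
\end{rem}

\section*{Appendix: About the modulus of continuity}

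One may ask whether the field in Theorem \ref{surface} can be made H\"older continuous, or can be given some other prescribed modulus. This is impossible, even without fixed points.

\begin{propA}
Let $\omega$ be a nonzero concave modulus of continuity. There is a flow without fixed points on $\mathbb T^2=\R^2/\mathbb Z^2$ which is not conjugate to any differential flow whose field satisfies $|V(z)-V(z')|\leq C\omega(|z-z'|)$ for some $C$.
\end{propA}

\begin{proof}
Choose a continuous function $p:\R/\mathbb Z\to[1,2]$ with the following property. For each large $n$, there are $n$ disjoint intervals $[y,y']\subset(2^{-n-1},2^{-n})$ with $|p(y)-p(y')|=\sqrt{\omega(1/n)}$. Put $\ph_t(x,y)=(x+t/p(y),y)$.

Suppose that $\ph$ is conjugate to the flow of a field $V$ as in the statement. By uniqueness, $V$ has no zero. The $1$-form $\alpha=\langle V,\cdot\rangle/|V|^2$ thus has modulus $C\omega$; from now on $C$ denotes constants independent of $n$. The orbit $c_y$ corresponding to the level $y$ is a $C^1$ simple closed curve of length at most $2\max|V|$, and $\int_{c_y}\alpha=p(y)$.

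The convolution $\alpha_n$ of $\alpha$ at scale $1/n$ satisfies $|\alpha-\alpha_n|\leq C\omega(1/n)$ and $|d\alpha_n|\leq Cn\,\omega(1/n)$. One of the $n$ intervals corresponds to an annulus of area at most $1/n$. Stokes' formula on that annulus gives
$$\sqrt{\omega(1/n)}=|p(y)-p(y')|\leq C\omega(1/n),$$
which fails for large $n$.
\end{proof}

\end{document}
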